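\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{exa}[Thm]{Example}
\numberwithin{equation}{section}

\def\LL{\mathcal{L}}
\def\fl{\mathfrak{l}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fa{\mathfrak{a}}
\def\bbbc{\mathbb{C}}
\def\bbbz{\mathbb{Z}}
\def\op{\oplus}
\def\ot{\otimes}
\def\sub{\subseteq}
\def\Hom{\operatorname{Hom}}
\def\pf{\noindent{\bf Proof. }}

\begin{document}

\title[Beyond finite weight modules]{Irreducible modules over affine Lie superalgebras beyond finite weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B65, 17B67.}
\thanks{Key Words: Affine Lie Superalgebras; Generalized Harish-Chandra Modules; Restricted Modules; Loop Modules.}

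\begin{abstract}
For a twisted or untwisted affine Lie superalgebra, we study modules on which the degree derivation is diagonalizable, without assuming that they are weight modules. We show that such an irreducible module is restricted, corestricted or a loop module if and only if it satisfies a finiteness condition with respect to the PBW filtration. Every module of nonzero level satisfying this condition is the direct sum of a restricted and a corestricted module. The condition holds for finite weight modules, for generalized Harish-Chandra modules, and for modules whose homogeneous components have finite length over the degree zero subalgebra. The irreducible modules of the last class all come from irreducible modules over finite-dimensional Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}
The irreducible modules over an affine Lie superalgebra are too many to be listed, and so their study starts from a finiteness condition.

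Let $\LL=\fl\op\bbbc c\op\bbbc d$ be an affine Lie superalgebra, with loop part $\fl=\op_{j\in\bbbz}\fl_j,$ central element $c$ and degree derivation $d.$ We consider graded modules $M=\op_{m\in\bbbz}M_m,$ where the $M_m$ are eigenspaces of $d.$ Three kinds of such modules occur throughout the subject. A module is {\it restricted} if each of its vectors is annihilated by $\fl_j$ for $j\gg0.$ The basic examples are the irreducible modules $V^+(S)$ parabolically induced from irreducible modules $S$ over the degree zero subalgebra. A module is {\it corestricted} if the same holds for $j\ll0.$ Finally, a {\it loop module} is a submodule of
$$\widehat N:=N\ot\bbbc[\tau^{\pm1}],$$
where $N$ is a nontrivial irreducible module over a finite-dimensional quotient of $\fl.$ The usual finiteness condition is that $M$ be a finite weight module, that is, a direct sum of finite-dimensional weight spaces for a Cartan subalgebra of $\LL.$

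In 1986--1988, V. Chari and A. Pressley \cite{C,CP1,CP2} proved that a nontrivial irreducible integrable finite weight module over an affine Lie algebra is a highest weight module, a lowest weight module or a loop module. The integrability assumption was removed by V. Futorny and A. Tsylke \cite{FT} for nonzero level, and by I. Dimitrov and D. Grantcharov \cite{DG} for all levels.

In the super case, S. Eswara Rao and V. Futorny \cite{EF} studied modules of nonzero level over the untwisted types. M. Yousofzadeh treated hybrid modules \cite{Y1}, tight modules with bounded weight multiplicities \cite{Y2} and quasi-integrable modules \cite{Y3} over the twisted types. Modules with bounded weight multiplicities were studied further by L. Calixto, V. Futorny and H. Rocha \cite{CFR}, and their characterization was recently completed in \cite{Y4}.

All these works concern irreducible finite weight modules, and their arguments depend on the way root vectors move the weights. For a finite-dimensional Lie algebra, however, weight modules are only one part of the theory. There are also the Harish-Chandra modules of real groups, the generalized Harish-Chandra modules of I. Penkov and G. Zuckerman \cite{PZ}, and Whittaker modules. It is natural to ask which graded $\LL$-modules can have homogeneous components of these kinds and, more generally, what forces a module to be of one of the three kinds above.

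Here we answer the last question by a necessary and sufficient condition. For a homogeneous vector $v\in M,$ set
$$F^r_m(v):=M_m\cap{\rm span}\{a_1\cdots a_kv\mid 0\leq k\leq r,\;a_1,\ldots,a_k\in\fl\}.$$
We call $M$ {\it PBW-finite} if all these spaces are finite-dimensional. This holds if $M$ is a finite weight module, if its components have finite type with respect to an arbitrary subalgebra $\fk\sub\fl_0,$ and if its components have finite length over $\fl_0.$ We prove the following.
\begin{itemize}
\item An irreducible graded module is PBW-finite if and only if it is restricted, corestricted or a loop module. It is enough to check the condition for one vector, for $r=7$ and for finitely many degrees (Theorem~\ref{main}).
\item Every PBW-finite module of nonzero level, irreducible or not, is the direct sum of a restricted and a corestricted module (Theorem~\ref{split}). In particular, this applies to all finite weight modules of nonzero level.
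\item An irreducible graded module whose components have finite length over $\fl_0$ is $V^+(S),$ its corestricted analogue $V^-(S),$ or a loop module. In the untwisted case, three consecutive components, not all zero, suffice (Theorem~\ref{length}).
\end{itemize}
For irreducible finite weight modules, the first statement overlaps with the works quoted above. For the other classes, we know of no earlier result of this kind, even when $\LL$ is an affine Lie algebra. We do not classify restricted modules in general. Example~\ref{exa} shows that, unlike in \cite{FT}, an irreducible generalized Harish-Chandra module of nonzero level need not be parabolically induced.

The main difficulty is to construct the variable $\tau$ on a module which is neither restricted nor corestricted. For weight modules, one can use the imaginary root vectors, which preserve the weights up to imaginary roots; in our setting they preserve nothing of this kind. We work instead with the matrix coefficients of products of three elements of $\fl.$ A dimension count shows that those in any one degree satisfy a polynomial relation. We then show that a relation which holds in sufficiently many degrees holds, after a fixed modification, in all degrees.

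Some ingredients are known. The argument of Lemma~\ref{bound} goes back to O. Mathieu's work on the Virasoro algebra \cite{M}, and Lemma~\ref{zero} is the usual proof of Bernstein's inequality \cite{KL}. The space $\mathcal N$ in Proposition~\ref{isloop} is a relative of the covers of Y. Billig and V. Futorny \cite{BF}. Polynomial relations were used to describe evaluation modules by H. Li \cite{Li}. Related questions on ideals of enveloping algebras of loop algebras are studied in \cite{BS,PS}; we do not use these results.

\section{Preliminary}
Suppose that $\fg$ is a finite-dimensional complex basic classical simple Lie superalgebra; simple Lie algebras are allowed. Let $\kappa$ be a nondegenerate even supersymmetric invariant form on $\fg,$ and let $\sigma$ be any automorphism of finite order $n$ preserving $\kappa.$ Fix a primitive $n$-th root of unity $\zeta$ and, for $j\in\bbbz,$ denote by $\fg^{[j]}$ the $\zeta^j$-eigenspace of $\sigma.$ Set
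$$\fl_j:=\fg^{[j]}\ot t^j,\qquad \fl:=\op_{j\in\bbbz}\fl_j,\qquad \LL:=\fl\op\bbbc c\op\bbbc d,$$
where $c$ is central, $[d,x\ot t^j]=jx\ot t^j$ and
$$[x\ot t^i,y\ot t^j]=[x,y]\ot t^{i+j}+i\delta_{i+j,0}\kappa(x,y)c.$$
This covers the untwisted and twisted affine Lie superalgebras of \cite{Y2} as well as all affine Lie algebras. Subscripts always refer to the $\bbbz$-grading, so $\fl_0=\fg^{[0]}.$

We use only two properties of $\fg.$ First, $\fg=[\fg,\fg],$ so for each set $A$ of $n$ consecutive integers,
\begin{equation}\label{perfect}
\fg^{[i]}=\sum_{a\in A}[\fg^{[i-a]},\fg^{[a]}]\qquad(i\in\bbbz).
\end{equation}
Second,
\begin{equation}\label{h}
\hbox{there is an even }h\in\fg^{[0]}\hbox{ with }\kappa(h,h)\neq0.
\end{equation}
Indeed, $\kappa$ is nondegenerate on the even part of $\fg^{[0]}.$ This part is nonzero because a finite order automorphism of a nonzero semisimple Lie algebra has nonzero fixed points.

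All modules are $\bbbz_2$-graded and all homomorphisms are even. A {\it graded module of level} $\ell$ is an $\LL$-module $M=\op_{m\in\bbbz}M_m$ on which $c$ acts as $\ell$ and, for some fixed $\lambda\in\bbbc,$ $d$ acts on $M_m$ as $\lambda+m.$ We shift the grading freely. ``Homogeneous'' refers to both gradings. An irreducible $\LL$-module has countable dimension, so its endomorphisms are scalars; it is graded as soon as $d$ has an eigenvector. We call an irreducible module {\it trivial} if $\fl$ annihilates it, in which case it is one-dimensional.

For $I\sub\bbbz,$ write $\fl_I:=\op_{j\in I}\fl_j.$ A {\it window} is a set $I$ of $3n$ consecutive integers; then $\dim\fl_I=3\dim\fg.$ It is {\it positive} (resp. {\it negative}) if all its elements are. For a graded module $M,$ set
$$M^\pm:=\{v\in M\mid \fl_{\pm j}v=\{0\}\hbox{ for all }j\gg0\}.$$
Thus $M$ is restricted if $M=M^+$ and corestricted if $M=M^-.$ Replacing $t,\sigma,c,d$ with $t^{-1},\sigma^{-1},-c,-d$ interchanges the two notions, so we shall prove only one of two symmetric statements.

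\begin{lem}\label{window}
Suppose that $M$ is a graded module.
\begin{itemize}
\item[(i)] If $\fl_Iv=\{0\}$ for a positive (resp. negative) window $I,$ then $v\in M^+$ (resp. $v\in M^-$).
\item[(ii)] $M^\pm$ is a submodule and $(M/M^\pm)^\pm=\{0\}.$
\item[(iii)] $M^+\cap M^-$ is annihilated by $\fl$ and $c.$
\end{itemize}
\end{lem}
\pf (i) Let $I=[j,j+3n)$ with $j\geq1.$ We show that the subalgebra $\fa$ generated by $\fl_I$ contains $\fl_i$ for $i\gg0.$ Take eigenvectors $x_k\in\fg^{[j_k]}$ with $j\leq j_k<j+n$ $(1\leq k\leq r),$ and let $y=[x_1,[\ldots,x_r]].$ Then $\fa$ contains $y\ot t^{j_1+\cdots+j_r+ln}$ for $0\leq l\leq2r.$ For each $r,$ such brackets $y$ span $\fg.$ Hence $\fl_i\sub\fa$ for $r(j+n)\leq i\leq r(j+2n),$ and these intervals cover all large integers.

(ii) The first assertion is clear. Suppose $\fl_Iv\sub M^+$ for a positive window $I,$ and keep $\fa$ as above. The finite-dimensional space $\fl_Iv$ is annihilated by $\fl_{\geq i}$ for some $i\geq1,$ and we may assume $\fl_{\geq i}\sub\fa.$ Since $\fl_{\geq i}$ is an ideal of $\fa,$ it annihilates $U(\fa)\fl_Iv,$ which contains $\fa v.$ So $[\fl_{\geq i},\fl_{\geq i}]v=\{0\},$ and $v\in M^+$ by (\ref{perfect}).

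(iii) Let $v\in M^+\cap M^-,$ $x\in\fg^{[i]}$ and $y\in\fg^{[j]}.$ For $l\gg0,$ the vector $v$ is annihilated by
$$[x\ot t^{i+ln},y\ot t^{j-ln}]=[x,y]\ot t^{i+j}+(i+ln)\delta_{i+j,0}\kappa(x,y)c.$$
Comparing two values of $l$ gives $cv=0,$ and then $\fl v=\{0\}.$\qed

\medskip

On modules of level zero, we regard $\fl$ as a Lie superalgebra, with the central term omitted. Its bracket is bilinear over $\bbbc[s^{\pm1}],$ where $s:=t^n,$ and $\fl$ is free of finite rank over this ring. So $\fl^{\ot k}$ is a graded module over
$$\Lambda_k:=\bbbc[s_1^{\pm1},\ldots,s_k^{\pm1}],\qquad \deg s_i=n.$$
For homogeneous $y\in\fl,$ let $y^{(i)}$ denote ${\rm ad}\,y$ acting on the $i$-th factor, with the usual sign rule. The action of $\fl$ on $\fl^{\ot k}$ is $\Lambda_k$-linear, and
\begin{equation}\label{action}
(ys^l)\cdot\xi=\sum_{i=1}^ks_i^l\,y^{(i)}\xi\qquad(l\in\bbbz,\;\xi\in\fl^{\ot k}).
\end{equation}
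For an $\fl$-module $M,$ define $\mu=\mu_M:\fl^{\ot k}\to{\rm End}(M)$ by $\mu(a_1\ot\cdots\ot a_k):=a_1\cdots a_k.$ Then
\begin{equation}\label{mu}
\mu(y\cdot\xi)=[y,\mu(\xi)].
\end{equation}

Suppose $p\in\bbbc[s]$ with $p(0)\neq0.$ The Lie superalgebra $\fl/p\fl$ is finite-dimensional; it is a direct sum of truncated current superalgebras $\fg\ot\bbbc[z]/(z^m).$ If $N$ is an irreducible $\fl/p\fl$-module with $\fl N\neq\{0\},$ then $\widehat N=N\ot\bbbc[\tau^{\pm1}]$ is a graded module of level zero under
$$a(u\ot\tau^m):=au\ot\tau^{m+j}\qquad(a\in\fl_j).$$
By a {\it loop module} we mean a module isomorphic to a submodule of such an $\widehat N.$ For $b\in\bbbc^\times,$ let $N_b$ be $N$ with $a\in\fl_j$ acting as $b^ja.$ For finite-dimensional modules over loop algebras, the next proposition is due to Chari and Pressley \cite{CP1,CP2}.

\begin{Pro}\label{loop}
The module $\widehat N$ is a finite direct sum of irreducible submodules, which are isomorphic up to a shift of the grading. Two modules $N$ and $N'$ give the same irreducible modules, up to a shift, if and only if $N'\simeq N_b$ for some $b\in\bbbc^\times.$
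\end{Pro}
\pf Choose $p$ of minimal degree $r\geq1.$ Set $A:=\bbbc[s^{\pm1}]/(p)$ and $\Delta:=\prod_{i<j}(s_i-s_j)\in\Lambda_r.$

\noindent{\bf Step 1.} $\mu_N(\Delta\fl^{\ot r})\neq\{0\}$: The elements $f\in A^{\ot r}$ with $\mu_N(f\fl^{\ot r})=\{0\}$ form an ideal. If it is nonzero, it contains a minimal ideal, and hence an element $p_1\ot\cdots\ot p_r$ with $p_i=p/(s-b_i)$ for some roots $b_i$ of $p.$ But $(p_i\fl)N$ is a nonzero submodule by the minimality of $p,$ so it equals $N,$ and then $(p_1\fl)\cdots(p_r\fl)N=N.$ Thus the ideal is zero. On the other hand, the image of $\Delta$ in $A^{\ot r}$ spans $\bigwedge^rA$ and so is nonzero.

\noindent{\bf Step 2.} Each nonzero submodule $M$ of $\widehat N$ contains a nonzero submodule stable under $\tau^{\pm nr}$: Set $\Theta:=\mu_{\widehat N}(\Delta\fl^{\ot r}).$ In $A^{\ot r}$ we have $s_1\cdots s_r\Delta=\det(s|_A)\Delta,$ with $\det(s|_A)\neq0.$ Therefore $\tau^{\pm nr}\Theta=\Theta.$ By (\ref{mu}), $\Theta M$ is a submodule of $M,$ and it is stable under $\tau^{\pm nr}.$ The common kernel of $\Theta$ is a proper submodule of $\widehat N$ stable under $\tau^{\pm1}.$ As $N$ is irreducible, this kernel is zero, so $\Theta M\neq\{0\}.$

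\noindent{\bf Step 3.} For $e\geq1,$ a submodule $M$ stable under $\tau^{\pm e}$ is determined by
\begin{equation}\label{emb}
M/(\tau^e-1)M\sub\widehat N/(\tau^e-1)\widehat N\simeq\op_{b^e=1}N_b,
\end{equation}
and the right side has finite length. So there is a minimal nonzero submodule $M$ stable under $\tau^{\pm nr},$ and it is irreducible by Step~2. The sum $\sum_{0\leq j<nr}\tau^jM$ is stable under $\tau^{\pm1}$ and hence equals $\widehat N.$ This proves the first assertion.

Rescaling $\tau$ identifies $\wideh{N_b}$ with $\widehat N.$ Conversely, suppose an irreducible module $M$ embeds in both $\widehat N$ and $\widehat{N'}.$ By Step~2, for a suitable $e\geq1$ it is stable under $\tau^{\pm e}$ in both. The two resulting automorphisms of degree $e$ are proportional, and after replacing $N'$ with some $N'_b$ they are equal. Setting $\tau=1$ shows that $N'$ is a quotient of $M/(\tau^e-1)M.$ Now use (\ref{emb}).\qed

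\medskip

Let $\fk$ be any subalgebra of $\fl_0.$ We say that an $\fl_0$-module $Y$ has {\it finite $\fk$-type} if it is locally finite over $\fk$ and $\dim\Hom_\fk(X,Y)<\infty$ for every finite-dimensional $\fk$-module $X.$ For toral $\fk,$ this includes finite weight modules. For reductive $\fk,$ it includes the $(\fl_0,\fk)$-modules of finite type of \cite{PZ}. For nilpotent $\fk,$ it includes Whittaker modules with finite-dimensional spaces of Whittaker vectors.

\begin{Pro}\label{examples}
Suppose that $M$ is a graded module and $v\in M_i$ is homogeneous. Then $F^r_m(v)$ is finite-dimensional for all $r$ in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is restricted, corestricted or a loop module;
\item[(ii)] $M_i$ and $M_m$ have finite $\fk$-type for some subalgebra $\fk\sub\fl_0;$
\item[(iii)] $M_i$ and $M_m$ have finite length over $\fl_0.$
\end{itemize}
\end{Pro}
\pf (i) If $\fl_{\geq j}v=\{0\},$ then $F^r_m(v)$ is spanned by the spaces $\fl_{j_1}\cdots\fl_{j_k}v$ with $k\leq r,$ $j_1\leq\cdots\leq j_k<j$ and $j_1+\cdots+j_k=m-i.$ There are finitely many of them. If $M\sub\widehat N$ and $v=u\ot\tau^i,$ then $F^r_m(v)$ embeds in the span of the products of at most $r$ elements of $\fl/p\fl$ applied to $u.$

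(ii), (iii) For $j_1+\cdots+j_k=m-i,$ the action gives an $\fl_0$-homomorphism
$$E\ot M_i\longrightarrow M_m,\qquad E:=\fg^{[j_1]}\ot\cdots\ot\fg^{[j_k]}.$$
For $k\leq r,$ only finitely many modules $E$ occur. In case (ii), we are done since $\Hom_\fk(E\ot U(\fk)v,M_m)$ is finite-dimensional.

In case (iii), it is enough to show that $\Hom_{\fl_0}(E\ot X,Y)$ is finite-dimensional for irreducible $X$ and $Y.$ We use the Gelfand--Kirillov dimension and the multiplicity of finitely generated modules over the even part of $\fl_0$; see \cite[Ch.~7]{KL}. Tensoring with $E$ or $E^*$ preserves finite generation and the dimension. If the space of homomorphisms is nonzero, then $Y$ is a quotient of $E\ot X$ and $X$ embeds in $E^*\ot Y,$ so $X$ and $Y$ have the same dimension. Any $b$ linearly independent homomorphisms give a surjection $E\ot X\to Y^b.$ Hence $b$ is at most the multiplicity of $E\ot X.$\qed

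\section{Graded modules having uniform vectors}
Throughout this section, $M$ is a graded module.

\begin{deft}
A homogeneous vector $v\in M$ is called {\it uniform} if $\sup_{m\in\bbbz}\dim F^6_m(v)<\infty.$
\end{deft}

\begin{lem}\label{bound}
Suppose that $v$ is homogeneous, $I$ is a window and $\dim F^7_i(v)<\infty$ for $i\in I.$ If $M^+=\{0\}$ (resp. $M^-=\{0\}$), then the dimensions of the spaces $F^6_m(v)$ with $m<\min I$ (resp. $m>\max I$) are bounded.
\end{lem}
\pf For $m<\min I,$ the window $I-m$ is positive. By Lemma~\ref{window}(i), the map
$$F^6_m(v)\longrightarrow\Hom_\bbbc\big(\fl_{I-m},\op_{i\in I}F^7_i(v)\big)$$
given by the action is injective; here $\Hom_\bbbc$ denotes all linear maps. The dimension of the target does not depend on $m.$\qed

\begin{lem}\label{zero}
If $M$ has a nonzero uniform vector $v,$ then its level is zero.
\end{lem}
\pf Assume $v\in M_0$ and that the level $\ell$ is nonzero. Take $h$ as in (\ref{h}) and set $a_i:=h\ot t^{ni},$ so that $[a_i,a_j]$ acts as $ni\delta_{i+j,0}\kappa(h,h)\ell.$ Let $u$ be a nonzero polynomial of degree at most $3$ in $a_1,\ldots,a_R.$ A suitable iterated commutator of $u$ with at most three of $a_{-1},\ldots,a_{-R}$ acts as a nonzero scalar. Applying it to $v,$ we see that $u$ does not annihilate $\op_{|m|\leq3nR}F^3_m(v).$ So the space of these polynomials embeds in the space of linear maps
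$$\op_{|m|\leq3nR}F^3_m(v)\longrightarrow\op_{|m|\leq6nR}F^6_m(v).$$
This gives $\binom{R+3}{3}=O(R^2)$ as $R\to\infty,$ a contradiction.\qed

\medskip

For the rest of this section, we assume that $M$ has level zero, and we set
$$T:=\fl^{\ot3},\qquad\Lambda:=\Lambda_3.$$
For $i=1,2,3,$ write $\prod_{j\neq i}(X-s_j)=\sum_{l=0}^2e_{il}X^l$ with $e_{il}\in\Lambda,$ and put $D_i:=\prod_{j\neq i}(s_i-s_j).$ By (\ref{action}), for homogeneous $y\in\fl$ and $a\in\bbbz,$
\begin{equation}\label{isolate}
s_i^aD_i\,y^{(i)}\xi=\sum_{l=0}^2e_{il}\,(ys^{a+l})\cdot\xi\qquad(\xi\in T).
\end{equation}

\begin{Pro}\label{torsion}
Suppose that $v\in M_0$ is uniform and $m\in\bbbz.$ Then there is a nonzero homogeneous $q\in\Lambda$ such that $\mu(\xi)v=0$ for all $\xi\in(qT)_m.$
\end{Pro}
\pf The full dual space $T^*$ is a $\Lambda$-module under $(fG)(\xi):=G(f\xi).$ For a homogeneous vector $w\in M$ and a homogeneous functional $\varphi\in M_j^*,$ extended by zero to the other components, define $G_{\varphi,w}\in T^*$ by
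$$G_{\varphi,w}(\xi):=\varphi(\mu(\xi)w).$$
Let $\mathcal G(r,R)$ be the span of all $G_{\varphi,w}$ with $w\in F^r_i(v),$ $\varphi\in M_j^*$ and $|i|,|j|\leq R.$

\noindent{\bf Claim 1.} $\dim\mathcal G(3,R)=O(R^2),$ and $\mathcal G(r,R)\circ y\sub\mathcal G(r+1,R+|k|)$ for homogeneous $y\in\fl_k.$

\noindent{\it Reason:} If $w\in F^3_i(v),$ then $G_{\varphi,w}$ depends only on the restriction of $\varphi$ to $F^6_j(v).$ So the first assertion follows from the uniformity of $v.$ The second follows from (\ref{mu}), which gives $G_{\varphi,w}\circ y=G_{\varphi\circ y,w}\pm G_{\varphi,yw}.$

\noindent{\bf Claim 2.} For homogeneous $\varphi\in M_m^*,$ the functional $G:=G_{\varphi,v}$ is a torsion element of $T^*.$

\noindent{\it Reason:} Fix homogeneous $y_1,y_2,y_3\in\fl$ and put $Y:=y_1^{(1)}y_2^{(2)}y_3^{(3)}.$ Apply (\ref{isolate}) three times. By Claim~1, for $0\leq a_1,a_2,a_3<R$ we get
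$$s_1^{a_1}s_2^{a_2}s_3^{a_3}D_1D_2D_3\,(G\circ Y)\in\sum_{0\leq l_1,l_2,l_3\leq2}e_{1l_1}e_{2l_2}e_{3l_3}\,\mathcal G(3,CR),$$
where $C$ does not depend on $R.$ The right side has dimension $O(R^2),$ while there are $R^3$ monomials on the left. So $G\circ Y$ is a torsion element. Now let the $y_i$ run over a finite homogeneous basis of $\fl$ over $\bbbc[s^{\pm1}].$ As $\fl$ is perfect, $T$ is the sum of the finitely many spaces $Y(T).$ Hence $G$ is a torsion element.

Since $G$ is supported in one degree, each homogeneous component of an element annihilating $G$ also annihilates $G.$ Finally, $\mu(T_m)v\sub F^3_m(v),$ and this space is finite-dimensional. So finitely many $\varphi$ suffice, and we take for $q$ the product of the corresponding homogeneous annihilators.\qed

\begin{cor}\label{invariant}
A uniform vector $v$ belonging to $M^+$ or $M^-$ is annihilated by $\fl.$
\end{cor}
\pf Assume $v\in M^+\cap M_0.$ Take $G=G_{\varphi,v}$ as in Claim~2 above, with $qG=0$ and $q\neq0.$ For a tensor product $\xi$ of three homogeneous elements, consider the function
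$$g(a):=G(s_1^{a_1}s_2^{a_2}s_3^{a_3}\xi)\qquad(a\in\bbbz^3).$$
On the support of $g,$ the index $a_3$ is bounded above; for fixed $a_3,$ so is $a_2,$ since $M^+$ is a submodule; and $a_1$ is determined by $a_2$ and $a_3.$ So if $g\neq0,$ its support has a largest element $a$ in the lexicographic order on $(a_3,a_2,a_1).$ If $b$ is the smallest exponent occurring in $q,$ the relation $qG=0$ evaluated at $a-b$ gives $g(a)=0,$ a contradiction. Thus $\mu(T)v=\{0\},$ and $\fl v=\{0\}$ because $\fl=[\fl,[\fl,\fl]].$\qed

\medskip

The polynomial in Proposition~\ref{torsion} depends on $m.$ The next theorem removes this dependence.

\begin{Thm}\label{global}
Suppose that $M^+=M^-=\{0\}$ and that $v\in M_0$ is uniform. Then there is a nonzero homogeneous $f\in\Lambda$ such that $\mu(fT)$ annihilates $U(\LL)v.$
\end{Thm}
\pf The space $E:=\op_{|i|<3n}F^2_i(v)$ is finite-dimensional. So there is an integer $K\geq0$ such that $E$ is spanned by vectors of the forms $v,$ $av$ and $abv,$ where $a,b\in\fl$ are homogeneous with degrees in $[-K,K].$ By Proposition~\ref{torsion}, there is a nonzero homogeneous $q\in\Lambda$ with
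\begin{equation}\label{start}
\mu((qT)_m)v=\{0\}\qquad(|m|\leq4K+6n+2).
\end{equation}
Set $P:=\fl\cdot(qT).$ This is a graded subspace of $qT,$ stable under $\Lambda$ and $\fl.$

\noindent{\bf Step 1.} $P=\fl_I\cdot P$ for every window $I$: Since $\fl$ is perfect, $P=\fl\cdot P.$ Each homogeneous element of $\fl$ has the form $ys^l$ with $y,ys,ys^2\in\fl_I.$ By (\ref{action}), the operators $ys^l$ $(l\in\bbbz)$ on $T$ satisfy the linear recurrence with characteristic polynomial $\prod_i(X-s_i),$ whose constant term is a unit of $\Lambda.$ So each of them is a $\Lambda$-linear combination of $y,ys$ and $ys^2.$ This proves the step.

\noindent{\bf Step 2.} $\mu(P_m)v=\{0\}$ for all $m$: We use induction on $|m|.$ By (\ref{start}) and symmetry, we may assume that $m>4K+6n+2$ and that $\mu(P_i)v=\{0\}$ for $|i|<m.$ Moving the factors $a$ and $b$ to the left by (\ref{mu}), we obtain
\begin{equation}\label{E}
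\mu(P_i)E=\{0\}\qquad(|i|<m-2K).
\end{equation}
Put $j:=\lfloor m/2\rfloor\geq2K+3n+1$ and $I:=[j,j+3n).$ By Step~1, it is enough to show that $\mu(\xi)v=0$ for $\xi=y\cdot\eta\in P_m,$ where $y\in\fl_I$ and $\eta\in P$ are homogeneous. Let $x\in\fl_{-I}$ be homogeneous. Then
$$0\leq\deg\eta,\;\deg(x\cdot\xi)\leq m-j<m-2K,\qquad |\deg(x\cdot\eta)|\leq6n<m,$$
and $yxv\in E.$ Using (\ref{mu}), the induction hypothesis and (\ref{E}), we get successively
\begin{align*}
\mu(\eta)xv&=\pm x\mu(\eta)v\pm\mu(x\cdot\eta)v=0,\\
\mu(\xi)xv&=y\mu(\eta)xv\pm\mu(\eta)yxv=0,\\
x\mu(\xi)v&=\mu(x\cdot\xi)v\pm\mu(\xi)xv=0.
\end{align*}
So $\mu(\xi)v$ is annihilated by $\fl_{-I}.$ By Lemma~\ref{window}(i), it lies in $M^-=\{0\}.$

\noindent{\bf Step 3.} Since $T$ is spanned by the images of the operators $y^{(1)},$ (\ref{isolate}) gives $D_1T\sub\fl\cdot T.$ So for $f:=D_1q$ we have $fT\sub P,$ and $\mu(fT)v=\{0\}$ by Step~2. As $fT$ is graded and stable under $\fl,$ the common kernel of $\mu(fT)$ is a submodule. It contains $v,$ and the proof is complete.\qed

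\begin{Pro}\label{isloop}
Suppose that $M$ is irreducible and nontrivial, and that $\mu(q\fl^{\ot k})=\{0\}$ for some $k\geq1$ and some nonzero $q\in\Lambda_k.$ Then $M$ is a loop module.
\end{Pro}
\pf Let $\mathcal N$ be the space of finitely supported families $w=(w_i)_{i\in\bbbz}$ of vectors of $M$ such that
\begin{equation}\label{N}
\sum_i(as^i)w_i=0\qquad(a\in\fl).
\end{equation}

\noindent{\bf Step 1.} $\mathcal N\neq\{0\}$: Choose $k$ as small as possible and write $q=\sum_is_1^iq_i$ with $q_i\in\bbbc[s_2^{\pm1},\ldots,s_k^{\pm1}].$ By the minimality of $k,$ there are $\xi\in\fl^{\ot(k-1)}$ and $v\in M$ such that the vectors $w_i:=\mu(q_i\xi)v$ are not all zero. For $k=1,$ this just means $w_i=q_iv.$ These vectors satisfy (\ref{N}).

\noindent{\bf Step 2.} The space $\mathcal N$ is stable under shifts of the index. It is also stable under the componentwise action of $\fl,$ because
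$$\sum_i(as^i)yw_i=\sum_i([a,y]s^i)w_i\pm y\sum_i(as^i)w_i.$$
It is graded by parity and by degree, where $w$ has degree $m$ if $w_i\in M_{m-ni}$ for all $i.$ Let $r\geq0$ be minimal such that the space $\mathcal N_r$ of elements supported in $[0,r]$ is nonzero. As $M$ is nontrivial, $r\geq1.$ The map $\mathcal N_r\to M,$ $w\mapsto w_0,$ is injective by the minimality of $r$ and surjective by irreducibility. So $w_i=Z_iw_0,$ where $Z_i$ is an $\fl$-endomorphism of $M$ of degree $-ni,$ with $Z_0=1$ and $Z_r\neq0.$

\noindent{\bf Step 3.} Nonzero homogeneous $\fl$-endomorphisms of $M$ are invertible, and those of degree zero are scalars. Since $Z_r\neq0,$ they are the multiples of the powers of one such endomorphism $Z$ of degree $e>0.$ Write $Z_i=p_iZ^{-ni/e}$ with $p_i\in\bbbc,$ where $p_i=0$ unless $e\mid ni,$ and set $p:=\sum_ip_is^i.$ By (\ref{N}), $p\fl$ annihilates
$$M/(Z-1)M\simeq M_0\op\cdots\op M_{e-1}.$$
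This is a nonzero cyclic $\fl$-module, so it has an irreducible quotient $N.$ If $\pi:M\to N$ is the projection, then $v\mapsto\pi(v)\ot\tau^m$ $(v\in M_m)$ is a nonzero homomorphism of $M$ into $N\ot\bbbc[\tau^{\pm1}].$ It is injective, and in particular $\fl N\neq\{0\}.$\qed

\section{PBW-finite modules}
We now put the results of the previous section together. Recall that a graded module is PBW-finite if $\dim F^r_m(v)<\infty$ for all $r,m$ and all homogeneous $v.$

\begin{Thm}\label{main}
For an irreducible graded $\LL$-module $M,$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is PBW-finite;
\item[(ii)] there are a nonzero homogeneous vector $v$ and a window $I$ such that $\dim F^7_m(v)<\infty$ for $m\in I;$
\item[(iii)] $M$ is restricted, corestricted or a loop module.
\end{itemize}
If $M$ is nontrivial, the three cases in {\rm(iii)} exclude each other, and $M$ is a loop module if and only if it has a nonzero uniform vector.
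\end{Thm}
\pf Clearly (i) implies (ii), and (iii) implies (i) by Proposition~\ref{examples}(i). Assume (ii), and suppose that $M$ is neither restricted nor corestricted. Then $M$ is nontrivial and $M^+=M^-=\{0\}.$ By Lemma~\ref{bound}, $v$ is uniform, so the level is zero by Lemma~\ref{zero}. Theorem~\ref{global} gives $\mu(fT)=\{0\}$ for some $f\neq0,$ and $M$ is a loop module by Proposition~\ref{isloop}.

Now let $M$ be nontrivial. It cannot be both restricted and corestricted, by Lemma~\ref{window}(iii). The proof of Proposition~\ref{examples}(i) shows that all homogeneous vectors of a loop module are uniform. Conversely, suppose $M$ has a nonzero uniform vector. Then (ii) holds, and by Lemma~\ref{zero} and Corollary~\ref{invariant}, $M$ is neither restricted nor corestricted. So $M$ is a loop module.\qed

\medskip

In an irreducible weight module with bounded weight multiplicities, each space $F^6_m(v)$ lies in a bounded number of weight spaces, so all homogeneous vectors are uniform. Therefore such a module, and in particular each of the tight modules considered in \cite{Y2}, is a loop module unless it is trivial.

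\begin{Thm}\label{split}
Suppose that $M$ is a PBW-finite module of level $\ell.$
\begin{itemize}
\item[(i)] If $\ell\neq0,$ then $M=M^+\op M^-.$ So the category of PBW-finite modules of level $\ell$ is the product of the categories of restricted and of corestricted graded modules of level $\ell.$
\item[(ii)] If $\ell=0,$ then $\fl$ annihilates $M^+\cap M^-,$ and each nontrivial irreducible subquotient of $M/(M^++M^-)$ is a loop module.
\end{itemize}
\end{Thm}
\pf The modules $M/M^+$ and $M/M^-$ are PBW-finite. By Lemmas~\ref{window}(ii) and~\ref{bound}, for each homogeneous vector $v$ of the first (resp. second), $\dim F^6_m(v)$ is bounded as $m\to-\infty$ (resp. $m\to+\infty$). Hence all homogeneous vectors of their common quotient $M/(M^++M^-)$ are uniform, and the same holds in its subquotients.

If $\ell\neq0,$ this quotient is zero by Lemma~\ref{zero}, and $M^+\cap M^-=\{0\}$ by Lemma~\ref{window}(iii). The latter also shows that there are no nonzero homomorphisms between restricted and corestricted modules of level $\ell.$ All these modules are PBW-finite by Proposition~\ref{examples}(i), which proves (i). Part (ii) follows from Lemma~\ref{window}(iii) and Theorem~\ref{main}.\qed

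\medskip

For an irreducible module $S$ over $\fl_0\op\bbbc c\op\bbbc d,$ let $V^+(S)$ (resp. $V^-(S)$) be the unique irreducible quotient of the $\LL$-module induced from $S$ with trivial action of $\fl_{>0}$ (resp. $\fl_{<0}$). By the PBW theorem, these are precisely the irreducible graded modules whose degrees are bounded above (resp. below), and $S$ is the extreme component.

\begin{Thm}\label{length}
Suppose that $M$ is an irreducible graded $\LL$-module and that, for $m$ in some window $I,$ the components $M_m$ have finite length over $\fl_0$ and are not all zero. Then $M$ is isomorphic to
\begin{itemize}
\item $V^+(S)$ or $V^-(S),$ for an irreducible module $S$ over $\fl_0\op\bbbc c\op\bbbc d,$ or
\item an irreducible summand of $\widehat N,$ for an irreducible module $N$ over $\fl/p\fl.$
\end{itemize}
The module $S$ is determined by $M,$ and $N$ is determined up to replacing it with $N_b.$
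\end{Thm}
\pf By Proposition~\ref{examples}(iii), condition (ii) of Theorem~\ref{main} holds. In view of Proposition~\ref{loop} and symmetry, it remains to show that if $M$ is restricted and nontrivial, then its degrees are bounded above. Note that $M^-=\{0\}$ in this case.

Shift the grading so that $I=[0,3n),$ and set $V:=\op_{m\in I}M_m.$ Since $V$ is finitely generated over $\fl_0,$ it is annihilated by $\fl_{\geq j}$ for some $j\geq1.$ As $\fl_{\geq j}$ is an ideal of $\fl_{\geq0},$ it also annihilates $W:=U(\fl_{\geq0})V.$

Let $w\in W\cap M_m.$ For homogeneous $x\in\fl_{[-m,-m+n)}$ and $y\in\fl_{\geq j},$ we have $xw\in V.$ So $yxw=0$ and $yw=0,$ whence $[y,x]w=0.$ By (\ref{perfect}), $\fl_iw=\{0\}$ for $j+n-m\leq i<0.$ If $m\geq j+4n,$ this range contains a negative window, and then $w\in M^-=\{0\}.$ So the degrees of $W$ are bounded above, and the same is true of $M=U(\fl_{<0})W.$\qed

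\medskip

Theorem~\ref{length} applies, for instance, when the components are Harish-Chandra modules of finite length for a real form of $\fg,$ Whittaker modules of finite length, or objects of the category $\mathcal O.$ Without the finite length assumption, we have the following.

\begin{cor}\label{gk}
Let $\fk$ be any subalgebra of $\fl_0.$ An irreducible graded module whose components have finite $\fk$-type is restricted, corestricted or a loop module. The loop modules which occur are precisely the irreducible summands of the modules $\widehat N$ with $N$ of finite $\fk$-type.
\end{cor}
\pf Use Proposition~\ref{examples}(ii) and Theorem~\ref{main}. If $M$ is an irreducible summand of $\widehat N,$ then each $M_m$ embeds in $N$ as an $\fl_0$-module. By Proposition~\ref{loop}, $N$ is a finite direct sum of such components.\qed

\begin{cor}
An irreducible integrable PBW-finite module over an affine Lie algebra is a finite weight module. In particular, the classification of \cite{C,CP1,CP2} remains valid if one only assumes that each irreducible $\fl_0$-module occurs finitely many times in each degree.
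\end{cor}
\pf Suppose a finite-dimensional Lie algebra is generated by ad-nilpotent elements which act locally nilpotently on a module. It is spanned by the conjugates of these elements under the group generated by their exponentials, and these conjugates also act locally nilpotently. So by the PBW theorem, the Lie algebra acts locally finitely.

If $M\sub\widehat N$ is a loop module, then $N$ is a quotient of the $\fl$-module $M.$ Applying this remark to the Chevalley generators of $\fl/p\fl,$ we find that $N$ is finite-dimensional. If $M$ is restricted, let $\mathfrak n_+$ be the subalgebra generated by the positive Chevalley generators, and take a nonzero weight vector $v$ with $\fl_{\geq j}v=\{0\},$ $j\geq1.$ Applying the remark to $\mathfrak n_+/\fl_{\geq j},$ we find that $U(\mathfrak n_+)v$ is finite-dimensional. So $M$ is a highest weight module. The corestricted case is symmetric.\qed

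\medskip

We conclude by showing that in Corollary~\ref{gk}, ``restricted'' cannot be replaced with ``parabolically induced''.

\begin{exa}\label{exa}
Let $\fg=\fk=\mathfrak{sl}_2$ and $\sigma={\rm id}.$ Consider the Weyl algebra with generators $\beta_j,\gamma_j$ $(j\in\bbbz+\frac12),$ whose only nonzero commutators are $[\beta_j,\gamma_{-j}]=1.$ By \cite{FF}, the normally ordered fields ${:}\beta\beta{:},$ ${:}\beta\gamma{:}$ and ${:}\gamma\gamma{:}$ define an action of $\LL$ of nonzero level on restricted graded modules over this algebra. Moreover, they generate the even part of the $\beta\gamma$ vertex algebra. Set
$$J:=\{\tfrac12\}\cup\{-\tfrac32,-\tfrac52,\ldots\},\qquad B:=\bbbc[\beta_j,\gamma_j\mid j\in J],$$
with $\deg\beta_j=\deg\gamma_j=j$ and with the remaining generators acting as derivations. Let $M\sub B$ be the space of even polynomials. It is a restricted graded $\LL$-module.

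{\it $M$ is irreducible.} A submodule is stable under the modes of the fields ${:}(\partial^k\phi)\psi{:}$ for $\phi,\psi\in\{\beta,\gamma\}$ and $k\geq0.$ It is therefore stable under $\sum_if(i){:}\phi_i\psi_{m-i}{:}$ for every polynomial $f.$ On a given vector this sum is finite. So the submodule is stable under each product $\phi_i\psi_j,$ and these products act irreducibly on $M.$

{\it The components of $M$ have finite $\fg$-type.} The forms of order $r$ in $\beta_{1/2},\gamma_{1/2}$ make up the irreducible $\fg$-module of highest weight $r,$ in degree $r/2.$ The polynomials of degree $-l$ in the other variables form a finite-dimensional $\fg$-module whose weights are at most $2l/3.$ So a copy of the irreducible module of highest weight $k$ in $M_m$ can only involve those $r$ with $r-k\leq\frac23(\frac r2-m).$ There are finitely many such $r.$

{\it $M$ is not parabolically induced.} Let $e,h,f$ be the standard basis of $\fg.$ The nilradical attached to a proper parabolic subset of roots contains one of $e\ot t,$ $h\ot t,$ $f\ot t,$ or else all $h\ot t^{-j}$ with $j>0.$ Each of the first three acts as multiplication by a nonzero quadratic form in $\beta_{1/2},\gamma_{1/2},$ plus an operator which does not raise the order of a polynomial. So it is injective. No nonzero vector is annihilated by all $h\ot t^{-j}$ with $j>0,$ because $M$ is restricted of nonzero level. Hence no such nilradical annihilates a nonzero vector of $M.$
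\end{exa}

\begin{thebibliography}{99}
\bibitem{BF} Y. Billig and V. Futorny, {\it Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016), 199--216.
\bibitem{BS} R. Biswal and S. J. Sierra, {\it Ideals in enveloping algebras of affine Kac-Moody algebras}, arXiv:2112.08334.
\bibitem{CFR} L. Calixto, V. Futorny and H. Rocha, {\it Harish-Chandra modules for map and affine Lie superalgebras}, arXiv:2104.07517.
\bibitem{C} V. Chari, {\it Integrable representations of affine Lie-algebras}, Invent. Math. 85 (1986), 317--335.
\bibitem{CP1} V. Chari and A. Pressley, {\it New unitary representations of loop groups}, Math. Ann. 275 (1986), 87--104.
\bibitem{CP2} V. Chari and A. Pressley, {\it Integrable representations of twisted affine Lie algebras}, J. Algebra 113 (1988), 438--464.
\bibitem{DG} I. Dimitrov and D. Grantcharov, {\it Classification of simple weight modules over affine Lie algebras}, arXiv:0910.0688.
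\bibitem{EF} S. Eswara Rao and V. Futorny, {\it Integrable modules for affine Lie superalgebras}, Trans. Amer. Math. Soc. 361 (2009), 5435--5455.
\bibitem{FF} A. J. Feingold and I. B. Frenkel, {\it Classical affine algebras}, Adv. Math. 56 (1985), 117--172.
\bibitem{FT} V. Futorny and A. Tsylke, {\it Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras}, J. Algebra 238 (2001), 426--441.
\bibitem{KL} G. R. Krause and T. H. Lenagan, {\it Growth of algebras and Gelfand--Kirillov dimension}, Graduate Studies in Mathematics 22, Amer. Math. Soc., 2000.
\bibitem{Li} H. Li, {\it On certain categories of modules for affine Lie algebras}, Math. Z. 248 (2004), 635--664.
\bibitem{M} O. Mathieu, {\it Classification of Harish-Chandra modules over the Virasoro Lie algebra}, Invent. Math. 107 (1992), 225--234.
\bibitem{PZ} I. Penkov and G. Zuckerman, {\it Generalized Harish-Chandra modules: a new direction in the structure theory of representations}, Acta Appl. Math. 81 (2004), 311--326.
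\bibitem{PS} A. V. Petukhov and S. J. Sierra, {\it Ideals in enveloping algebras of loop algebras}, arXiv:2610.22040.
\bibitem{Y1} M. Yousofzadeh, {\it Finite weight modules over twisted affine Lie superalgebras}, arXiv:1903.04861.
\bibitem{Y2} M. Yousofzadeh, {\it Tight irreducible finite weight modules over twisted affine Lie superalgebras}, arXiv:2101.08330.
\bibitem{Y3} M. Yousofzadeh, {\it Quasi-integrable modules over twisted affine Lie superalgebras}, Transform. Groups 29 (2024), 1699--1720.
\bibitem{Y4} M. Yousofzadeh, {\it Admissible modules over affine Lie superalgebras: The final step in the characterization}, arXiv:2601.21614.
\end{thebibliography}

\end{document}
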